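\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bA}{\overline{A}}

\begin{document}

\title{A Short Proof of the Gradient Estimates for\\ Parabolic Systems from Composite Material}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the interior $W^{1,\infty}$ and piecewise H\"older gradient estimates of H.~Li and Y.Y.~Li for parabolic systems with piecewise H\"older coefficients, uniform in the distance between the interfaces. The proof rests on the energy inequality, explicit approximate solutions and one compactness argument, and it reaches the optimal H\"older exponent. We also show that the H\"older estimate requires time regularity of the jump of the data, a condition missing from the original statement, while the $W^{1,\infty}$ estimate does not.
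\end{abstract}

\section{Introduction and Main Results}\label{sec1}

This paper concerns the gradient of solutions of parabolic systems in a medium made of several materials, whose interfaces may be arbitrarily close together. Computations of Babu\v{s}ka et al.\ \cite{basl} suggested that the gradient remains bounded in this situation. Bonnetier and Vogelius \cite{bv} confirmed this for two touching disks. Piecewise H\"older estimates of the gradient followed, by Li and Vogelius \cite{lv} for elliptic equations and by Li and Nirenberg \cite{ln} for elliptic systems. Parabolic systems were treated by Li and Li \cite{ll}, and equations with time-independent coefficients by Fan, Kim, Nagayasu and Nakamura \cite{fknn}. Building on Dong's work on laminates \cite{d}, Dong and Xu \cite{dx1,dx2} found a second proof for strongly elliptic and strongly parabolic systems. For $C^{1,\alpha}$ interfaces it raises the bound on the H\"older exponent from $\frac{\alpha}{2(1+\alpha)}$ to $\frac{\alpha}{1+\alpha}$. We give a shorter proof, which reaches $\alpha$.

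Let $D\subset\R^n$, $n\ge1$, be a bounded domain, divided into subdomains $D_1,\dots,D_L$ by disjoint compact connected $C^{1,\alpha}$ hypersurfaces, $0<\alpha<1$, which we call interfaces. Their size and shape are measured by a number $r_0>0$: in the ball of radius $r_0$ about any of its points, each interface is a graph over its tangent plane with $C^{1,\alpha}$ norm at most $1/r_0$. Nothing is assumed about the distance between two interfaces. (Subsection \ref{self} allows an interface to approach itself as well.) In $\cQ=D\times(0,T)$ we consider the system
\begin{equation}\label{eq}
u_t=\dv(A\nabla u-g)+f .
\end{equation}
Here $u$ and $f$ take values in $\R^N$, $\nabla u$ and $g$ take values in $\R^{N\times n}$, the divergence acts on rows, and $A(x,t)$ is a linear map of $\R^{N\times n}$. We assume that
\begin{itemize}
\item[(a)] $|A|\le\Lambda_0$;
\item[(b)] $\int_DA(x,t)\nabla\varphi\cdot\nabla\varphi\,dx\ge\lambda\int_D|\nabla\varphi|^2dx$ for all $\varphi\in H^1_0(D;\R^N)$ and all $t$, where $\lambda>0$;
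\item[(c)] $A\in C^{\mu,\mu/2}(\overline D_m\times[0,T])$ for each $m$, where $0<\mu<1$.
\end{itemize}
Condition (b) is the weak parabolicity of \cite{ll}, which covers linear elasticity. Condition (c) asks less regularity in $t$ than \cite{ll} does. A weak solution is a function $u\in L^2(0,T;H^1(D))$ that satisfies \eqref{eq} in the sense of distributions.

The norm of $C^{\gamma,0}$ is the supremum norm plus the $\gamma$-H\"older seminorm in $x$; it measures no regularity in $t$. Let $q(x,t)$ be the jump of the normal component of $g$ at a point $x$ of an interface. Set
\begin{gather*}
K_0=\|f\|_{L^\infty(\cQ)}+\max_m\|g\|_{C^{\gamma,0}(\overline D_m\times[0,T])},\\
\langle g\rangle_\gamma=\sup_{x,\ s\ne t}\frac{|q(x,t)-q(x,s)|}{|t-s|^{\gamma/2}},\qquad K=K(f,g)=K_0+\langle g\rangle_\gamma .
\end{gather*}
Finally, let $D_\epsilon=\{x\in D:\dist(x,\partial D)>\epsilon\}$, $\cQ_\epsilon=D_\epsilon\times(\epsilon T,T)$ and $\cQ_\epsilon^m=(D_\epsilon\cap\overline D_m)\times(\epsilon T,T)$.

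\begin{theorem}\label{thm1}
Let $0<\gamma\le\min\{\mu,\alpha\}$ and $0<\epsilon<\frac12$. Every weak solution of \eqref{eq} satisfies
\begin{align}
\|u\|_{L^\infty(\cQ_\epsilon)}+\|\nabla u\|_{L^\infty(\cQ_\epsilon)}&\le C\big(\|u\|_{L^2(\cQ)}+K_0\big),\label{lip}\\
\max_m\|\nabla u\|_{C^{\gamma,\gamma/2}(\cQ^m_\epsilon)}&\le C\big(\|u\|_{L^2(\cQ)}+K_0+\langle g\rangle_\gamma\big),\label{hol}
\end{align}
where $C$ depends only on $n,N,L,\alpha,\gamma,\epsilon,\lambda,\Lambda_0,T,r_0$ and $\max_m\|A\|_{C^{\gamma,\gamma/2}(\overline D_m\times[0,T])}$.
\end{theorem}

\begin{remark}\label{rem1}
Theorem 1.1 of \cite{ll} asserts, for $\gamma<\min\{\mu,\frac{\alpha}{2(1+\alpha)}\}$, the bound \eqref{lip} and the H\"older bound in $x$ contained in \eqref{hol}, the latter without the term $\langle g\rangle_\gamma$. \emph{Without that term the H\"older bound is false}, even for the heat equation in one dimension. Subsection \ref{example} gives a counterexample, and shows that the H\"older bound in $x$ forces $q$ to be locally $C^{\gamma/2}$ in $t$. So we prove the $W^{1,\infty}$ assertion of \cite{ll} as it stands, and the H\"older assertion with this necessary correction. The extra term vanishes if $g$ is independent of $t$ or has no normal jump. In particular it vanishes for $g=0$, the case worked out in detail in \cite{ll}.
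\end{remark}

\begin{remark}
The range of $\gamma$ is optimal. The condition $\gamma\le\mu$ is needed even without interfaces. Also, the rows of the jump of $\nabla u$ are normal to the interface, so where this jump is nonzero the normal is as regular as $\nabla u$. For a single interface the optimal exponent is known; see for instance \cite{z}. We have not found it in the literature with a constant independent of the distance between several interfaces.
\end{remark}

Estimates of time derivatives follow. Theorem 1.2 of \cite{ll} needs the same correction.

\begin{theorem}\label{thm2}
Let $\gamma,\epsilon,u$ be as above, and let $\partial_t^sA\in C^{\gamma,\gamma/2}(\overline D_m\times[0,T])$ for $s\le k$ and all $m$. Then
$$\|\partial_t^ku\|_{L^\infty(\cQ_\epsilon)}+\max_m\|\partial_t^k\nabla u\|_{C^{\gamma,\gamma/2}(\cQ_\epsilon^m)}\le C\Big(\|u\|_{L^2(\cQ)}+\sum_{s=0}^kK(\partial_t^sf,\partial_t^sg)\Big),$$
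where $C$ now depends also on $k$ and on these norms of $\partial_t^sA$.
\end{theorem}

The idea of the proof is as follows. Locally the interfaces are ordered graphs $x_n=h_j(x')$. The transmission conditions determine the gradient above a graph from the gradient below it. Composing these maps, each with the normal of its own graph, we write $\nabla u=MW+S$ with $M$ and $S$ explicit and piecewise H\"older. We then show that $W$ is H\"older continuous across all the interfaces, by comparing $u$ with the functions
$$P(x)=\xi x+\sum_jc_j\,\big(x_n-h_j(x')\big)_+ .$$
For suitable $c_j$ these solve the system at scale $r$ up to an error $O(r^\gamma)$ in the supremum norm. Because they bend with the interfaces, we need no rate at which the interfaces approach parallel planes. That rate is the source of the loss of exponent in earlier proofs. We also do without the reverse H\"older inequality and the series of laminar solutions in \cite{ll}, and without the $L^p$ theory, the weak type $(1,1)$ estimates and the point-dependent coordinates in \cite{dx2}. On the other hand, \cite{dx2} covers moving interfaces and Dini data, which we do not consider.

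Several ingredients are borrowed. Transmission maps between parallel flat layers appear in \cite{ln,ll}. The idea of applying Campanato's method to a combination of derivatives that does not jump comes from Dong \cite{d}; it was developed in \cite{dx1,dx2} and by Kim and Shin \cite{ks1}, and these are the works closest to ours. The use of compactness together with corrected affine functions is modelled on Avellaneda and Lin \cite{al}. The new points are the unknown $W$ and the curved comparison functions $P$.

Section \ref{sec2} sets up the layers and the maps $M$ and $S$. Section \ref{sec3} treats laminar systems, and Section \ref{sec4} contains the compactness argument. Section \ref{sec5} proves \eqref{hol}, the bound on $u$, and Theorem \ref{thm2}. The only purpose of Section \ref{sec6} is to remove $\langle g\rangle_\gamma$ from the $W^{1,\infty}$ bound. The counterexample is in the Appendix.

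\section{Preliminary Results}\label{sec2}

Constants $C$ depend only on the quantities listed in Theorem \ref{thm1}. We write $x=(x',x_n)$, $z=(x,t)$ and $Q_r(z_0)=B_r(x_0)\times(t_0-r^2,t_0)$. When the center is understood, $(F)_r$ is the mean of $F$ over $Q_r(z_0)$, and
$$\|F\|_r=(|F|^2)_r^{1/2},\qquad \osc_rF=\|F-(F)_r\|_r\le\|F\|_r .$$

\subsection{Layers and the Energy Inequality}

The first lemma is the usual local description of a composite; compare \cite{lv,ks2}.

\begin{lemma}\label{box}
There is $R\ge1/C$, with $R^2\le\min\{1,\epsilon T\}$, such that the following holds. Any point of $D_\epsilon$ can be taken as the origin of orthogonal coordinates in which $D_{\epsilon/2}$ contains a box $\Omega=B'_R\times(h_0,h_{l+1})\supset B_R$, and the interfaces in $\Omega$ are graphs
$$h_0<h_1(x')<\dots<h_l(x')<h_{l+1},\qquad l<L,\quad|\nabla h_j|\le1,\quad[\nabla h_j]_{C^\alpha}\le C .$$
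The layers $\Omega_j=\{x\in\Omega:h_j<x_n<h_{j+1}\}$, $0\le j\le l$, lie in distinct subdomains.
\end{lemma}

\begin{proof}
Each interface separates $\R^n$, by the Jordan--Brouwer theorem, so there are fewer than $L$ of them. Consider those that meet $B_\delta$, for small $\delta$. In $B_{\sqrt\delta}$ each is a graph of slope $O(\delta^{\alpha/2})$ over one of its tangent planes. As they do not cross, the angles between these planes are $O(\delta^{\alpha/2})$. After a rotation they are therefore ordered graphs over $B'_\delta$ of slope at most $1$. Let $R=\delta/(8L)$. The heights that they take over $B_R'$ fill a set of measure less than $\delta/4$. Choose $h_0\in(-\delta/2,-R)$ and $h_{l+1}\in(R,\delta/2)$ outside this set. Each interface occurs at most once in $\Omega$, so any two layers lie on opposite sides of some interface.
\end{proof}

Fix such a box. Let $\nu_j(x')=(-\nabla h_j(x'),1)$, let $H_j$ be the characteristic function of $\{x_n>h_j(x')\}$, and let $Z=B_{R/2}\times[\epsilon T,T]$. Before rescaling, all our cylinders have center in $Z$ and radius at most $R/2$, so they lie in $\Omega\times(\epsilon T/2,T)$.

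\begin{lemma}\label{energy}
Let $w_t=\dv(A\nabla w+F)+f$ in a cylinder on which $A$ satisfies {\rm(a)} and {\rm(b)}. If $\zeta$ is smooth and vanishes near the parabolic boundary, then
$$\iint\zeta^2|\nabla w|^2\le C\iint\big(\zeta^2+|\nabla\zeta|^2+|\zeta\zeta_t|\big)|w|^2+\zeta^2\big(|F|^2+|f|^2\big).$$
\end{lemma}

\begin{proof}
Test with $\zeta^2w$ and use the identity
$$A\nabla w\cdot\nabla(\zeta^2w)=A\big(\nabla(\zeta w)-w\otimes\nabla\zeta\big)\cdot\big(\nabla(\zeta w)+w\otimes\nabla\zeta\big).$$
Then apply (b) to $\zeta w$, and Young's inequality to the other terms.
\end{proof}

\subsection{The Transmission Conditions}

Let $\mathscr A$ be the compact set of linear maps $\bA$ of $\R^{N\times n}$ with $|\bA|\le\Lambda_0$ and
$$\bA(c\otimes\nu)\cdot(c\otimes\nu)\ge\lambda|c|^2|\nu|^2\qquad(c\in\R^N,\ \nu\in\R^n).$$
Take $\varphi=\eta(x)\cos(k\nu\cdot x)\,c$ in (b), let $k\to\infty$, and then let $\eta$ concentrate at a point. This shows that the values of $A$ in each $D_m$, and hence its one-sided limits, belong to $\mathscr A$.

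For $\bA\in\mathscr A$ and $1\le|\nu|\le2$, define a linear map of $\R^{N\times n}$ by
$$G(\bA,\nu)\xi=\xi\Pi_\nu+\big((\bA\xi)\nu\big)\otimes\nu,$$
where $\Pi_\nu$ is the orthogonal projection onto $\nu^\perp$. It records the tangential part and the normal flux of $\xi$. If $G(\bA,\nu)\xi=0$, then $\xi=c\otimes\nu$ and $\bA\xi\cdot\xi=0$, so $\xi=0$. Thus $G$ is invertible, and by compactness $G$ and $G^{-1}$ are bounded Lipschitz functions of $(\bA,\nu)$.

Let $A_j^\pm(x',t)$ and $g_j^\pm(x',t)$ be the limits of $A$ and $g$ at $(x',h_j(x'),t)$ from above and below, and let $q_j=(g_j^+-g_j^-)\nu_j$. Given $(x',t)$ and a matrix $\xi_0=\xi$, define $\xi_1,\dots,\xi_l$ by
\begin{equation}\label{trans}
G(A_j^+,\nu_j)\xi_j=G(A_j^-,\nu_j)\xi_{j-1}+q_j\otimes\nu_j .
\end{equation}
Equivalently,
\begin{equation}\label{trans2}
\xi_j-\xi_{j-1}=c_j\otimes\nu_j\ \text{ for some }c_j\in\R^N,\qquad(A_j^+\xi_j-A_j^-\xi_{j-1})\nu_j=q_j .
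\end{equation}
Then $\xi_j=M_j(x',t)\xi+S_j(x',t)$, where $M_0=I$, the maps $M_j$ do not depend on $g$, and
\begin{equation}\label{M}
G(A_j^+,\nu_j)M_j=G(A_j^-,\nu_j)M_{j-1}.
\end{equation}
Since $\gamma\le\alpha$, the functions $\nu_j$ and $A_j^\pm$ are bounded by $C$ in $C^{\gamma,\gamma/2}$, and $q_j$ is bounded by $CK$. Hence
\begin{equation}\label{MS}
\|M_j\|_{C^{\gamma,\gamma/2}}+\|M_j^{-1}\|_{C^{\gamma,\gamma/2}}\le C,\qquad\|S_j\|_{C^{\gamma,\gamma/2}}\le CK .
\end{equation}
We set $M=M_j$ and $S=S_j$ in $\Omega_j$.

\section{Estimates for Laminar Systems}\label{sec3}

The next estimate goes back to Chipot, Kinderlehrer and Vergara-Caffarelli \cite{ck}. The proof follows \cite{ln}; for the bound on $v_t$ compare \cite{dk}.

\begin{lemma}\label{laminar}
Let $\bA=\bA(x\cdot\nu)$ take values in $\mathscr A$ and satisfy {\rm(b)} on $B_1$, where $1\le|\nu|\le2$. If $v_t=\dv(\bA\nabla v)$ in $Q_1$, then $G(\bA,\nu)\nabla v$ is Lipschitz in $Q_{1/2}$, with constant at most $C\|\nabla v\|_1$.
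\end{lemma}

\begin{proof}
Rotate so that $\nu$ is parallel to $e_n$, and normalize $\|\nabla v\|_1=1$. We must bound the first derivatives of $U=(\nabla_{x'}v,(\bA\nabla v)e_n)$. Write $\partial_*$ for any of $\partial_1,\dots,\partial_{n-1},\partial_t$. After mollifying in $(x',t)$, using only earlier times, we may assume that every $\partial_*^kv$ is a weak solution.

Let $\eta$ be a cutoff function vanishing near the parabolic boundary. Lemma \ref{energy} with $\zeta=\eta^2$ gives $\|\eta^2\nabla v_t\|_{L^2}\le C\|\eta v_t\|_{L^2}$. Testing the system with $\eta^2v_t$, we get
\begin{equation}\label{vt}
\|\eta v_t\|_{L^2}^2\le C\|\nabla v\|_{L^2}\big(\|\eta^2\nabla v_t\|_{L^2}+\|\eta v_t\|_{L^2}\big)\le C\|\nabla v\|_{L^2}\|\eta v_t\|_{L^2}.
\end{equation}
So on a smaller cylinder $\partial_*v$, and then $\nabla\partial_*v$, are bounded in $L^2$. By induction, $\partial_*^{k+1}v$ and $\nabla\partial_*^kv$ are bounded in $L^2(Q_{3/4})$ for each $k\ge0$. The system also gives
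\begin{equation}\label{dnU}
\partial_nU=\Big(\nabla_{x'}\partial_nv,\ v_t-\sum_{i<n}(\bA\nabla\partial_iv)e_i\Big).
\end{equation}
Hence, for $F=\partial_*U$ and for $F=v_t$, all the functions $\partial_*^kF$ and $\partial_*^k\partial_nF$ are bounded in $L^2(Q_{3/4})$. Sobolev's inequality, applied in $x_n$ and then in $(x',t)$, shows that $|F|\le C$ in $Q_{1/2}$. Since $G$ is invertible, $|\nabla\partial_*v|\le C|\partial_*U|$. Now \eqref{dnU} bounds $\partial_nU$ as well.
\end{proof}

\section{A Perturbation Lemma}\label{sec4}

\begin{lemma}\label{pert}
There is a constant $C_0$ with the following property. For every $\theta\in(0,\frac12)$ there is $\kappa>0$ such that, if $z_0\in Z$, $r\le\kappa$ and $w_t=\dv(A\nabla w+F)+f$ in $Q_r(z_0)$, then
$$\osc_{\theta r}(M^{-1}\nabla w)\le C_0\theta\|\nabla w\|_r+\kappa^{-1}\big(\|F\|_r+r\|f\|_r\big).$$
Both constants depend only on the quantities in Theorem \ref{thm1}, and $\kappa$ also on $\theta$.
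\end{lemma}

\begin{proof}
The constant $C_0$ is chosen at the end. Suppose that for some $\theta$ the assertion fails for $\kappa=1/k$ and all large $k$; the coefficients and the graphs may depend on $k$. Rescale the cylinders, of radii $r_k\le1/k$, to $Q_1$, and normalize. We obtain solutions $w_k$ of systems with data $A_k,F_k,f_k$ such that
\begin{equation}\label{contra}
\|\nabla w_k\|_1=1,\qquad\osc_\theta(M^{-1}_{(k)}\nabla w_k)>C_0\theta+k\big(\|F_k\|_1+\|f_k\|_1\big),
\end{equation}
where $M_{(k)}$ is the rescaled $M$. The oscillation is bounded, so $F_k,f_k\to0$ in $L^2$. We pass to subsequences freely, and may assume that $l$ is fixed.

\textbf{Step 1. The coefficients.} The rescaled graphs are defined on balls that exhaust $\R^{n-1}$. Their slopes are at most $1$, with $C^\alpha$ seminorms tending to $0$. So there are $j_0\le j_1$ such that the graphs with $j\le j_0$ tend to $-\infty$, those with $j>j_1$ tend to $+\infty$, and the others converge in $C^1_{loc}$ to affine functions. These affine functions are ordered on all of $\R^{n-1}$. Their graphs are therefore parallel, possibly coincident, planes with a common normal $\nu=\lim\nu_j$. If $j_0=j_1$, put $\nu=e_n$.

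In the $j$-th layer, $j_0\le j\le j_1$, the functions $A_k$ and $M_{(k)}$ converge uniformly on bounded sets to constants $\bA_j\in\mathscr A$ and $\overline M_j$, by (c) and \eqref{MS}. Thus $A_k\to\bA$ and $M_{(k)}\to\overline M$ boundedly and almost everywhere, with limits depending only on $x\cdot\nu$. Condition (b) on $B_1$ passes to $\bA$. By \eqref{M}, the map $G_*=G(\bA_j,\nu)\overline M_j$ is the same for all $j_0\le j\le j_1$. Hence
\begin{equation}\label{Gstar}
\overline M^{-1}=G_*^{-1}G(\bA,\nu),\qquad G_*\text{ constant},\quad|G_*^{-1}|\le C .
\end{equation}

\textbf{Step 2. The solutions.} Fix $\varphi\in C_c^\infty(B_1)$ with integral $1$. The system bounds $\frac{d}{dt}\int w_k\varphi\,dx$ in $L^2(-1,0)$. After subtracting constants, Poincar\'e's inequality shows that $w_k$ is bounded in $L^2(-1,0;H^1(B_1))$. Also $\partial_tw_k$ is bounded in $L^2(-1,0;H^{-1}(B_1))$. By the Aubin--Lions lemma \cite{s}, such a sequence is precompact in $L^2(Q_1)$. So $w_k\to v$ in $L^2(Q_1)$ and $\nabla w_k\rightharpoonup\nabla v$, where $v_t=\dv(\bA\nabla v)$ and $\|\nabla v\|_1\le1$. Moreover
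$$(w_k-v)_t=\dv\big(A_k\nabla(w_k-v)+(A_k-\bA)\nabla v+F_k\big)+f_k ,$$
and $(A_k-\bA)\nabla v\to0$ in $L^2$ by dominated convergence. Lemma \ref{energy} gives $\nabla w_k\to\nabla v$ in $L^2(Q_{1/2})$. By \eqref{Gstar} and Lemma \ref{laminar},
$$\osc_\theta(M_{(k)}^{-1}\nabla w_k)\longrightarrow\osc_\theta\big(G_*^{-1}G(\bA,\nu)\nabla v\big)\le C\theta,$$
with $C$ independent of $\theta$ and $C_0$. For $C_0>C$ this contradicts \eqref{contra}.
\end{proof}

\section{H\"older Estimates of the Gradient}\label{sec5}

\subsection{Approximate Solutions}

\begin{lemma}\label{approx}
Let $z_0\in Z$, $r\le R/2$ and $\xi\in\R^{N\times n}$, and put $\delta=r^\gamma(|\xi|+K)$. There are a Lipschitz function $P(x)$ and a matrix field $F_P$ such that, in $Q_r(z_0)$,
$$\dv(A\nabla P-g)=\dv F_P,\qquad|F_P|+|\nabla P-(M\xi+S)|\le C\delta .$$
\end{lemma}

\begin{proof}
Let $\xi_j$ and $c_j$ be given by \eqref{trans2} at the point $(x_0',t_0)$, and let
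$$P(x)=\xi x+\sum_{j=1}^lc_j\big(x_n-h_j(x')\big)_+ .$$
In $\Omega_j$ we have $\nabla P=\xi+\sum_{i\le j}c_i\otimes\nu_i(x')$, which equals $\xi_j$ when $x'=x_0'$. So the bound for $\nabla P$ follows from \eqref{MS} and $\gamma\le\alpha$.

In each layer the flux $\Phi=A\nabla P-g$ has $C^{\gamma,0}$ norm at most $C(|\xi|+K)$. Let $J_j(x',t)$ be its jump across the $j$-th graph. Then $\Phi^0=\Phi-\sum_jJ_jH_j$ is continuous in $x$, and so it has $C^{\gamma,0}$ norm at most $C(|\xi|+K)$ in the whole convex box. Since $\partial_iH_j=\partial_n(\nu_j^iH_j)$, every matrix $J$ independent of $x$ satisfies
$$\dv(JH_j)=\dv\big((J\nu_j(x'))\otimes e_n\,H_j\big).$$
Therefore $\dv\Phi=\dv F_P$, where
$$F_P=\Phi^0(x,t)-\Phi^0(x_0,t)+\sum_j\Big[J_j(x',t)-J_j(x_0',t)+\big(J_j(x_0',t)\nu_j(x')\big)\otimes e_n\Big]H_j .$$
The two differences are $O(\delta)$, and $\nu_j(x')$ may be replaced by $\nu_j(x_0')$ with an error $O(\delta)$. Finally,
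$$J_j(x_0',t)\nu_j(x_0')=\big[(A_j^+\xi_j-A_j^-\xi_{j-1})\nu_j-q_j\big](x_0',t).$$
This vanishes at $t=t_0$ by \eqref{trans2}, so it is $O(\delta)$ for $|t-t_0|\le r^2$.
\end{proof}

\subsection{Proof of Estimate \eqref{hol}}

The extra term $F$ in the next proposition is used only in Section \ref{sec6}.

\begin{prop}\label{decay}
There are $\theta\in(0,\frac12)$ and $r_*\in(0,R/4]$, depending only on the quantities in Theorem \ref{thm1}, such that the following holds. Let $z_0\in Z$, $\rho\le r_*$, and
$$u_t=\dv(A\nabla u-g+F)+f\quad\text{in }Q_\rho(z_0).$$
Put $W=M^{-1}(\nabla u-S)$ and $r_k=\theta^k\rho$. Then for $r\le\rho$ and $k\ge0$,
\begin{gather}
\osc_{\theta r}W\le\tfrac12\theta^\gamma\osc_rW+Cr^\gamma\big(|(W)_r|+K\big)+C\|F\|_r,\label{step}\\
\|\nabla u\|_{r_k}\le C\Big(\|\nabla u\|_\rho+K+\sum_{i<k}\|F\|_{r_i}\Big).\label{bound}
\end{gather}
\end{prop}

\begin{proof}
Apply Lemma \ref{approx} with $\xi=(W)_r$, and let $w=u-P$. Then
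$$w_t=\dv(A\nabla w+F_P+F)+f,\qquad|M^{-1}\nabla w-(W-\xi)|\le C\delta .$$
In particular $\|\nabla w\|_r\le C(\osc_rW+\delta)$. Since $r\|f\|_r\le\delta$, Lemma \ref{pert} gives, for $r\le\kappa$,
$$\osc_{\theta r}W\le C_1\theta\osc_rW+C_\theta\big(\delta+\|F\|_r\big),$$
with $C_1$ independent of $\theta$. As $\gamma<1$, we can fix $\theta$ with $C_1\theta\le\frac12\theta^\gamma$. This proves \eqref{step}.

Let $\phi_i=\osc_{r_i}W$ and $b_k=\max_{i\le k}|(W)_{r_i}|$. Comparing consecutive means, and summing \eqref{step}, we find
$$b_k\le b_0+C\sum_{i<k}\phi_i,\qquad\sum_{i\le k}\phi_i\le2\phi_0+C\rho^\gamma(b_k+K)+C\sum_{i<k}\|F\|_{r_i}.$$
If $r_*$ is small, the term $C\rho^\gamma b_k$ can be absorbed. We obtain
$$b_k+\phi_k\le C\Big(b_0+\phi_0+K+\sum_{i<k}\|F\|_{r_i}\Big),$$
which is \eqref{bound} in view of \eqref{MS}.
\end{proof}

\begin{proof}[Proof of \eqref{hol}]
Let $E=\|u\|_{L^2(\cQ)}+K$, and apply Proposition \ref{decay} with $F=0$ and $\rho=r_*$. Lemma \ref{energy} gives $\|\nabla u\|_{r_*}\le CE$, so $\|W\|_{r_k}\le CE$ by \eqref{bound}. Now \eqref{step} reads
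$$r_{k+1}^{-\gamma}\osc_{r_{k+1}}W\le\tfrac12r_k^{-\gamma}\osc_{r_k}W+CE .$$
Hence $\osc_rW\le CEr^\gamma$ for all $r\le r_*$ and all centers $z_0\in Z$.

We finish with Campanato's argument. The means $(W)_r$ converge as $r\to0$, at the rate $CEr^\gamma$, to a limit that agrees with $W(z_0)$ almost everywhere and is bounded by $CE$. If $t_2\le t_1$ and $r=|x_1-x_2|+|t_1-t_2|^{1/2}\le r_*/2$, then $Q_r(z_2)\subset Q_{2r}(z_1)$. Comparing the two means gives $|W(z_1)-W(z_2)|\le CEr^\gamma$. Thus
\begin{equation}\label{W}
\|W\|_{C^{\gamma,\gamma/2}(Z)}\le CE .
\end{equation}
In $\Omega_j$ we have $\nabla u=M_jW+S_j$, so \eqref{MS} gives the H\"older bound in each layer. Two points of $D_\epsilon\cap D_m$ at distance less than $R/2$ lie in one layer of the box centered at either of them. For more distant points we use the bound on $|\nabla u|$.
\end{proof}

A bound on $\nabla u$ also bounds $u$. Fix $\varphi\in C_c^\infty(B_{R/2})$ with integral $1$, and let $\bar u(t)=\int u\varphi\,dx$. Then $\|\bar u\|_{L^2(0,T)}\le C\|u\|_{L^2(\cQ)}$. On $(\epsilon T,T)$ the system gives $|\bar u'|\le C(\|\nabla u\|_{L^\infty(Z)}+K_0)$, and $|u-\bar u|\le C\|\nabla u\|_{L^\infty(Z)}$ in $Z$. Hence
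\begin{equation}\label{ubound}
\|u\|_{L^\infty(Z)}\le C\big(\|u\|_{L^2(\cQ)}+\|\nabla u\|_{L^\infty(Z)}+K_0\big).
\end{equation}
This proves \eqref{lip} with $K$ in place of $K_0$.

\subsection{Proof of Theorem \ref{thm2}}

The estimates just proved use $u$, $f$ and $g$ only in $\cQ_{\epsilon/2}$, so we may apply them on nested interior cylinders. Let $k=1$, and normalize the sum in parentheses in Theorem \ref{thm2} to be $1$. Let $\Delta_h$ be the backward difference quotient in $t$. Then $v=\Delta_hu$ solves \eqref{eq} with data
$$\tilde f=\Delta_hf,\qquad\tilde g=\Delta_hg-(\Delta_hA)\nabla u(\cdot,\cdot-h).$$
By \eqref{hol}, $K(\tilde f,\tilde g)\le C$ in the interior, uniformly in $h$. Averaging \eqref{eq} over $(t-h,t)$ also gives $v=\dv\Phi_h+f_h$, with $\Phi_h$ and $f_h$ bounded in the interior. Test this identity with $\eta^2v$, as in \eqref{vt}, and use Lemma \ref{energy} with $\zeta=\eta^2$:
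$$\|\eta v\|_{L^2}^2\le C\big(\|\eta^2\nabla v\|_{L^2}+\|\eta v\|_{L^2}\big)\le C\big(\|\eta v\|_{L^2}+1\big).$$
So $v$ is bounded in $L^2$ in the interior. Apply \eqref{hol} and \eqref{ubound} to $v$, and let $h\to0$.

For $k\ge2$, the function $\partial_t^{k-1}u$ solves \eqref{eq} with data $\partial_t^{k-1}f$ and
$$\partial_t^{k-1}g-\sum_{s=0}^{k-2}\binom{k-1}{s}(\partial_t^{k-1-s}A)\,\partial_t^s\nabla u .$$
By induction these data satisfy the hypotheses of the case $k=1$. \qed

\section{Estimates of $|u|$ and $|\nabla u|$ for Data Rough in Time}\label{sec6}

It remains to prove \eqref{lip} without any time regularity of $g$. Near a given point there are at most $l+1$ ranges of scales, in each of which the medium looks like one material or like two materials with a flat interface. In the second case we remove the jump of $g$ by a single layer heat potential.

\begin{lemma}\label{oneD}
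Let $a_\pm$ be $N\times N$ matrices with $|a_\pm|\le4\Lambda_0$ and $a_\pm c\cdot c\ge\lambda|c|^2$, and put $a(\sigma)=a_\pm$ for $\pm\sigma>0$. Let $q(t)$ be bounded and measurable on a bounded interval. Then the system
$$V_t=\big(aV_\sigma-q(t)1_{\{\sigma>0\}}\big)_\sigma,\qquad\sigma\in\R,$$
has a bounded weak solution with $|V_\sigma|\le C\|q\|_{L^\infty}$.
\end{lemma}

\begin{proof}
The formulas
$$\sqrt\pi\,a^{1/2}=\int_0^\infty e^{-y^2a^{-1}/4}\,dy,\qquad\pi a^{1/2}=\int_0^\infty(I+\tau a^{-1})^{-1}\tau^{-1/2}\,d\tau$$
hold for numbers in the right half-plane, hence for $a=a_\pm$ by the functional calculus. The inverse of a positive definite matrix, symmetric or not, is positive definite. So $|e^{-\tau a^{-1}}|\le e^{-\tau/C}$, and the second formula gives $a_\pm^{1/2}c\cdot c\ge|c|^2/C$. Extend $q$ by zero, and set
$$\psi=-\pi^{-1/2}\big(a_+^{1/2}+a_-^{1/2}\big)^{-1}q,\qquad V(\sigma,t)=\int_0^\infty\tau^{-1/2}e^{-\sigma^2a^{-1}/(4\tau)}\psi(t-\tau)\,d\tau .$$
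Then $V$ is bounded, is continuous across $\sigma=0$, and satisfies $V_t=aV_{\sigma\sigma}$ for $\sigma\ne0$. The substitution $y=|\sigma|/\sqrt\tau$ gives
$$a_\pm V_\sigma=\mp\int_0^\infty e^{-y^2a_\pm^{-1}/4}\,\psi(t-\sigma^2/y^2)\,dy\qquad(\pm\sigma>0).$$
This is bounded by $C\|q\|_{L^\infty}$, and it tends to $\mp\sqrt\pi\,a_\pm^{1/2}\psi$ in $L^1_{loc}(dt)$ as $\sigma\to\pm0$. So the jump of $aV_\sigma$ is $q$, as required.
\end{proof}

\begin{proof}[Proof of \eqref{lip}]
Fix $z_0\in Z$, and let $d_j$ be the distance from $x_0$ to the $j$-th graph. We claim that if $0\le s<\rho\le r_*$ and no $d_j$ lies in $(s,\rho)$, then
\begin{equation}\label{range}
\|\nabla u\|_r\le C\big(\|\nabla u\|_\rho+K_0\big)\qquad\text{for }s\le r\le\rho,\ r>0 .
\end{equation}
At most $l+1$ applications of the claim, together with Lemma \ref{energy}, give $\|\nabla u\|_r\le C(\|u\|_{L^2(\cQ)}+K_0)$ for all $r\le r_*$. Lebesgue's differentiation theorem and \eqref{ubound} then give \eqref{lip}.

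To prove the claim we use \eqref{bound} with $g$ replaced by $0$, so that the constant $K$ there is $\|f\|_{L^\infty}$. If no graph meets $B_\rho(x_0)$, take $F=g(x_0,t)-g(x,t)$. Then $\|F\|_r\le K_0r^\gamma$, and \eqref{range} follows.

Otherwise the graphs that meet $B_\rho(x_0)$ have consecutive indices $j_0<j\le j_1$. They satisfy $d_j\le s$, and so $|h_j(x_0')-x_{0,n}|\le2s$. Each function $h=h_{j_1}-h_j$ is nonnegative, so
$$0\le h(x_0'+y')\le h(x_0'+y')+h(x_0'-y')\le2h(x_0')+C|y'|^{1+\alpha}.$$
Put $\nu=\nu_{j_1}(x_0')$ and $\sigma=(x-x_0)\cdot\nu$. It follows that over $B'_r(x'_0)$, for $s\le r\le\rho$, all these graphs lie in a slab $|\sigma|\le C(s+r^{1+\alpha})$. Define
$$(\bA,\bar g)=\begin{cases}\big(A_{j_1}^+(x_0',t_0),\ g_{j_1}^+(x_0',t)\big),&\sigma>0,\\[2pt]\big(A_{j_0+1}^-(x_0',t_0),\ g_{j_0+1}^-(x_0',t)\big),&\sigma<0 .\end{cases}$$
In $Q_r(z_0)$, outside the slab, we have $|A-\bA|\le Cr^\gamma$ and $|g-\bar g|\le CK_0r^\gamma$.

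Apply Lemma \ref{oneD} with $ac=(\bA(c\otimes\nu))\nu$ and with $q(t)$ the jump of $\bar g\nu$. The function $P=V(\sigma,t)$ satisfies $P_t=\dv(\bA\nabla P-\bar g)$ and $|\nabla P|\le CK_0$. Hence $w=u-P$ solves
$$w_t=\dv(A\nabla w+F)+f,\qquad F=(A-\bA)\nabla P-(g-\bar g),$$
and
$$\|F\|_r\le CK_0\big(r^\gamma+(s/r+r^\alpha)^{1/2}\big)\qquad(s\le r\le\rho).$$
The sum of these bounds over the radii $r_i\ge s$ is at most $CK_0$. So \eqref{bound}, applied to $w$, gives \eqref{range} at these radii, and hence at the radii in between. This completes the proof of Theorem \ref{thm1}.
\end{proof}

\section{Appendix}

\subsection{The Term $\langle g\rangle_\gamma$ Cannot Be Omitted}\label{example}

Let $n=N=1$, $D=(-1,1)$, $A=1$ and $f=0$, with one interface at $x=0$. For large $k$, put $\beta=(1+i)k$ and
$$u=-\operatorname{Re}\big(\beta^{-1}e^{\beta^2t-\beta|x|}\big),\qquad g=\sgn(x)\cos(2k^2t).$$
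Then $u_t=u_{xx}$ for $x\ne0$, and $u_x=\sgn(x)\operatorname{Re}e^{\beta^2t-\beta|x|}$. So $u$ and $u_x-g$ are continuous, and $u$ solves \eqref{eq}. The quantity $\|u\|_{L^2}+K_0$ is bounded independently of $k$. But when $k^2t\in\pi\mathbb Z$ we have
$$u_x(0^+,t)=1,\qquad|u_x(1/k,t)|\le e^{-1}.$$
The $\gamma$-H\"older seminorm of $u_x(\cdot,t)$ on $(0,\frac12)$ is thus at least $(1-e^{-1})k^\gamma$, which is unbounded and comparable to $\langle g\rangle_\gamma$. To impose zero boundary values, multiply $u$ by a cutoff function equal to $1$ near $x=0$; this only adds a bounded $f$.

The time regularity of $q$ is in fact necessary for every system considered here. Suppose that $K_0<\infty$ and that $\nabla u$ is piecewise $C^{\gamma,0}$ near a point $x$ of an interface. Let $\varphi$ be a mollifier of small scale $r$, supported on one side of the interface within distance $Cr$ of $x$. Test \eqref{eq} with $\partial_i\varphi$, after subtracting from the flux its one-sided value at $(x,t)$. This gives $|\frac d{dt}\int\partial_iu\,\varphi\,dx|\le Cr^{\gamma-2}$, with $C$ now depending on $u$ and $x$. Hence each one-sided limit satisfies
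$$|\nabla u(x,t)-\nabla u(x,s)|\le C\big(r^\gamma+|t-s|r^{\gamma-2}\big).$$
Taking $r=|t-s|^{1/2}$, we see that these limits are $C^{\gamma/2}$ in $t$. So is $q$, which equals the jump of the normal component of $A\nabla u$.

\subsection{Interfaces That Approach Themselves}\label{self}

One may instead take the boxes of Lemma \ref{box} as the hypothesis on the geometry, and allow one subdomain to fill several layers of a box. The proofs of \eqref{lip}, of \eqref{W} and of the H\"older bound in each layer are unchanged. We show that \eqref{hol} also persists if $\gamma\le\min\{\mu,\frac\alpha{1+\alpha}\}$, a range that contains the one in \cite{ll}.

Normalize $E=1$. Let $x\in\Omega_i$ and $y\in\Omega_k$, $i<k$, both lie in $D_m\cap B_{R/4}$, and let $\delta=|x-y|$ be small. For $i<j\le k$ we have $x_n<h_j(x')\le h_k(x')\le x_n+2\delta$. The function $h=h_k-h_j$ is nonnegative, so Taylor's formula gives
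$$s|\nabla h(x')|\le2\delta+Cs^{1+\alpha}\qquad(0<s\le R/2),$$
an observation that goes back to \cite{lv}. With $s=\delta^{1/(1+\alpha)}$ we get $\nu_j(x')=\nu+O(\delta^\gamma)$, where $\nu=\nu_k(x')$.

Let $\xi_j=M_j(x',t)W(x,t)+S_j(x',t)$, and add the relations \eqref{trans} for $i<j\le k$. We have $A_j^+-A_{j+1}^-=O(\delta^\gamma)$ for $i<j<k$. Also $A_k^+-A_{i+1}^-=O(\delta^\gamma)$, since both are limits from $D_m$. The same holds for $g$. So the sum telescopes to
$$G(A_k^+,\nu)(\xi_k-\xi_i)=O(\delta^\gamma).$$
Finally, $\nabla u(x,t)=\xi_i$, and $\nabla u(y,t)=\xi_k+O(\delta^\gamma)$ by \eqref{MS} and \eqref{W}. Hence $|\nabla u(x,t)-\nabla u(y,t)|\le C\delta^\gamma$.

\end{document}
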